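# On the Gap Between Quantifier Rank and Number of Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2022, Fagin, Lenchner, Vyas and Williams stated that some explicitly computable first-order sentences of quantifier rank $k$ cannot be expressed with fewer than $2^{\Omega(k^2)}$ quantifiers. We give a short diagonal proof of this theorem that uses no games. It yields a non-elementary lower bound, which those authors had asked for. We also show that their own example can be written with $k^2-k+2$ quantifiers, so their proof needs to be replaced. Finally, we recover the exact number of quantifiers in their statement for all sufficiently large $k$.

## 1 Introduction

Immerman [8] proposed in 1981 to measure a first-order property by the number of quantifiers needed to express it, and he gave a game that captures this measure. Forty years later, Fagin, Lenchner, Regan and Vyas [5] revived the game under the name *multi-structural game*. A basic question is how far the number of quantifiers can exceed the quantifier rank.

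Throughout, $V$ is a finite vocabulary of relation and constant symbols, containing a relation symbol $R$ of arity at least 2. Structures are finite and nonempty, and the connectives are $\neg,\wedge,\vee$. We write $qr(\sigma)$ for the quantifier rank of $\sigma$, and $Quants(\sigma)$ for the least number of quantifiers in a sentence equivalent to $\sigma$. Let $f_V(n)$ be the number of $n$-element $V$-structures up to isomorphism. Put $\mathrm{tow}(0)=0$ and $\mathrm{tow}(h+1)=2^{\mathrm{tow}(h)}$.

Fagin, Lenchner, Vyas and Williams [6] call a sequence of sentences $\sigma_k$ *explicitly computable* if an algorithm, given $k$, prints $\sigma_k$ in time polynomial in the length of $\sigma_k$. Their first main theorem asserts that there is such a sequence with $qr(\sigma_k)=k$ and $Quants(\sigma_k)\ge 2^{\Omega(k^2)}$. Its detailed statement gives the value as $k f_V(k-1)$.

**Summary of Results.** We prove the lower bound in a stronger form.

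**Theorem** (Theorem 3, Section 2). *There is an explicitly computable sequence with $qr(\sigma_k)=k$ for all $k$, and $Quants(\sigma_k)>\mathrm{tow}(k-3)$ for all large $k$.*

The idea is to write a bit string into a graph by placing loops on its vertices. A sentence of low rank can read the string, and $\sigma_k$ says that the sentence coded by the string is false. Prenex normal form is the only outside fact used.

A separate argument, not needed for the lower bound, gives the exact value.

**Theorem** (Theorem 7, Section 3). *For all large $k$, every $N$ with $2k\le N\le\mathrm{tow}(k-5)$ equals $Quants(\sigma)$ for an explicitly computable sentence $\sigma$ of rank $k$. In particular, this holds for $N=kf_V(k-1)$.*

This second theorem has two limitations. The exact value is asserted in [6] for every $k$, whereas we leave finitely many $k$ undecided for each $V$. For directed graphs we cover all $k\ge 11$. Also, its algorithm meets the time bound by padding the output, which the algorithm of Theorem 3 does not need to do.

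We next explain why the game argument of [6] cannot simply be shortened, and then review related work. Sections 2 and 3 prove the two theorems, and Section 4 lists open questions.

### 1.1 The Earlier Argument by Multi-Structural Games

Let $V$ consist of one binary relation, and let $f=f_V(k-1)$. The example in [6] is

$$\bigwedge_{j=1}^{f}\exists x_1\cdots\exists x_k\,\alpha_j(\bar x),\tag{1}$$

where the quantifier-free formula $\alpha_j$ says that $\bar x$ forms a copy of a certain $k$-vertex graph $D_j$. It is claimed there that all $kf$ quantifiers are necessary. However, the conjuncts can share their quantifiers.

**Proposition 1.** *For $k\ge2$, sentence (1) is equivalent to a sentence with $k^2-k+2$ quantifiers.*

*Proof.* Let $m=(k-1)^2$. Since $f\le2^m$, there is a surjection $j:\{0,1\}^m\to\{1,\dots,f\}$. For $w\in\{0,1\}^m$, let $\pi_w(y_0,\dots,y_m)$ say that, for $1\le i\le m$, we have $y_i=y_0$ exactly when $w_i=1$. Consider

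$$\forall y_0\cdots\forall y_m\,\exists x_1\cdots\exists x_k\bigwedge_{w}\big(\pi_w(\bar y)\to\alpha_{j(w)}(\bar x)\big).$$

Every tuple $\bar y$ satisfies exactly one $\pi_w$. In a structure with at least two elements, every $\pi_w$ is satisfied by some tuple, so this sentence agrees with (1). In a one-element structure both are false. ∎

For $k=3$ this gives 8 quantifiers instead of the claimed 30. The faulty step in [6] is the invariant called Property \*. The game is played on a graph $A$ against the graphs $A-p$, and each labeled copy of $A$ is supposed to stay matched with $A-p$ for every unselected point $p$. But Spoiler may select different points in different graphs $A-p$, and one copy of $A$ can follow only one of these choices.

### 1.2 Related Work

A non-elementary gap was already known through counting. Pikhurko, Spencer and Verbitsky [10] obtained one for sentences that define individual graphs (see also the survey [11]). Another is derived in [6] from the work of Dawar, Grohe, Kreutzer and Schweikardt [4]. These are the arguments closest to ours: Section 2 makes the counting constructive by Cantor's diagonal method. Vinall-Smeeth [12] proved an exponential gap when the number of variables is bounded.

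Our tools are borrowed. The coding of numbers by sets is Ackermann's [1]. Its version for trees, with short formulas for comparing values, appears in [4]. The count of prenex sentences is in the appendix of [6]. The sharing of quantifiers in Proposition 1 and Theorem 7 is a form of the *parallel play* of Carmosino et al. [3], and the use of universal variables as selectors occurs in the treatment of $s$-$t$ connectivity in [6] itself. Section 3 follows the pattern of the folklore proof of the circuit size hierarchy theorem. Buss and Johnson [2] previously used the switching lemma to bound numbers of quantifiers, as we do indirectly in Remark 4.

## 2 Quantifier Rank vs. Number of Quantifiers: A Diagonal Sentence

Write $E(x,y)$ for $R(x,y,\dots,y)$. By a *graph* we mean a $V$-structure in which $R$ contains only tuples of this form and all other relations are empty. Write $x\rhd y$ for $E(x,y)\wedge x\ne y$, and in that case call $y$ a *child* of $x$.

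Let $\mathrm{Bits}(b)$ be the set of positions of the ones in the binary expansion of $b$, so that $b=\sum_{c\in\mathrm{Bits}(b)}2^c$. When $\rhd$ is acyclic, define the *value* of a vertex recursively as the number $b$ for which $\mathrm{Bits}(b)$ is the set of values of its children. Define

$$\nu_b(x)=\bigwedge_{c\in \mathrm{Bits}(b)}\exists y\,\big(x\rhd y\wedge\nu_c(y)\big)\ \wedge\ \forall y\,\Big(x\rhd y\to\bigvee_{c\in\mathrm{Bits}(b)}\nu_c(y)\Big),$$

$$\lambda_b=\exists x\,\big(E(x,x)\wedge\nu_b(x)\big).$$

**Lemma 2.** *If $\rhd$ is acyclic, then $\nu_b$ holds exactly at the vertices of value $b$. If $b<\mathrm{tow}(h)$, then $qr(\nu_b)\le h$.*

*Proof.* Every $c\in\mathrm{Bits}(b)$ is less than $b$. So by induction on $b$, the formula $\nu_b(x)$ says that the set of values of the children of $x$ is $\mathrm{Bits}(b)$. The rank bound follows by induction on $h$, since $b<\mathrm{tow}(h+1)$ implies $c<\mathrm{tow}(h)$ for all $c\in\mathrm{Bits}(b)$. ∎

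Next we code sentences by strings. Let $a(q)$ be the number of atomic formulas in $x_1,\dots,x_q$ and the constants. It is a polynomial in $q$, and $a(q)\ge q^2$. Every sentence with at most $q$ quantifiers is equivalent to one of the form $Q_1x_1\cdots Q_qx_q\,\theta$, where $\theta$ is a Boolean function of these atoms. The prefix and the truth table of $\theta$ together take

$$L(q)=q+2^{a(q)}$$

bits. For $s\in\{0,1\}^{L(q)}$, let $\varphi_s$ be the sentence coded by $s$. For all large $q$ we have $a(q)<2^q$, and hence

$$L(q)\le 2^{2^q}.\tag{2}$$

**Theorem 3.** *There is an explicitly computable sequence of sentences $\sigma_k$ with $qr(\sigma_k)=k$ for all $k\ge1$, and $Quants(\sigma_k)>\mathrm{tow}(k-3)$ for all large $k$. In particular, $Quants(\sigma_k)\ge2^{\Omega(k^2)}$.*

*Proof.* Let $q=\mathrm{tow}(k-3)$ and $L=L(q)$. We may assume that (2) holds, printing any sentence of rank $k$ for the finitely many other $k$. Then $L\le\mathrm{tow}(k-1)$, so $\lambda_0,\dots,\lambda_{L-1}$ have rank at most $k$.

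For $s=s_0\cdots s_{L-1}\in\{0,1\}^L$, let $G_s$ be the graph on $\{0,\dots,L-1\}$ with an edge from $b$ to each $c\in\mathrm{Bits}(b)$, and with a loop at $b$ exactly when $s_b=1$. Any constants name the vertex $0$. Vertex $b$ has value $b$, so $G_s\models\lambda_b$ if and only if $s_b=1$. Thus

$$\delta_s=\bigwedge_{b:\,s_b=1}\lambda_b\ \wedge\bigwedge_{b:\,s_b=0}\neg\lambda_b$$

is true in $G_s$ and false in every other $G_t$. Put

$$\sigma_k=\bigvee\{\,\delta_s : G_s\not\models\varphi_s\,\}.$$

For every $s$, the sentences $\sigma_k$ and $\varphi_s$ disagree on $G_s$. Hence $Quants(\sigma_k)>q$. The rank of $\sigma_k$ is at most $k$, and conjoining $\forall x_1\cdots\forall x_k(x_1=x_1)$ makes it exactly $k$.

It remains to check the running time. Evaluating $\varphi_s$ in $G_s$ takes time $L^{q+O(1)}$, and $q\le\log_2L$, so all the disjuncts are identified in time $2^{O(L)}$. Printing them takes time polynomial in their length. There are at least $2^{L/2}$ of them: $\varphi_s$ is false in every structure if its truth table is $0$ on all rows in which the atom $x_1=x_1$ is true, and this condition fixes at most half of the bits of $s$. So the total time is polynomial in the length of $\sigma_k$. ∎

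**Remark 4.** A closed-form example is also available, at the price of a deeper tool. Håstad [7] proved that there is a constant $n_0$ such that, for $d\ge 2$ and $n>n_0^d$, every depth-$d$ circuit of unbounded fan-in AND and OR gates over literals that computes the parity of $n$ bits has size at least $2^{n^{1/(d-1)}/100}$.

With $q$ and $L$ as above, consider the sentence "an odd number of $\lambda_0,\dots,\lambda_{L-1}$ are true", which has rank at most $k$. Suppose it has a prenex equivalent with $q$ quantifiers, and evaluate that equivalent on the graphs $G_s$. Under each assignment, the quantifier-free part depends on at most $q+1$ bits of $s$. We obtain a circuit for the parity of $s$ of depth $q+2$ and size $L^{O(q)}=2^{q^{O(1)}}$. Since $L\ge2^{q^2}$, Håstad's theorem requires size at least $2^{2^{q-1}/100}$ for large $k$, a contradiction. So this sentence, too, needs more than $\mathrm{tow}(k-3)$ quantifiers.

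## 3 The Exact Number of Quantifiers

Our plan is to build a long chain of sentences of rank at most $k$, along which the number of quantifiers rises by at most one per step. The chain starts low, and by counting it must climb high, so it takes every value in between.

Let $k\ge 6$ be at least every arity in $V$, and large enough that (2) holds for $q=\mathrm{tow}(k-5)$. Put $h=k-2$ and $T=\mathrm{tow}(h)$. Then

$$2^{L(N)}\le T\qquad\text{for all }N\le\mathrm{tow}(k-5).\tag{3}$$

### 3.1 Forests of Bounded Depth

Let $\mathcal U$ be the class of graphs in which every vertex has at most one in-neighbor (a loop counts as one), and no $\rhd$-walk has $h+1$ vertices. Constants may name any vertices. These graphs are the forests of depth at most $h$, with depth counted in vertices, in which only roots may carry loops. By induction on $h$, the values that occur in such forests are exactly $0,\dots,T-1$, and each of them occurs at the root of some tree.

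Each condition defining $\mathcal U$ is universal and uses at most $k$ variables. So $\mathcal U$ is defined by a single sentence

$$\upsilon=\forall z_1\cdots\forall z_k\,\upsilon_0(\bar z)$$

with $\upsilon_0$ quantifier-free. Let $Quants_{\mathcal U}(\tau)$ be the least number of quantifiers in a sentence that agrees with $\tau$ on $\mathcal U$.

**Lemma 5.** *Given $k$ and two sentences, it is decidable whether they agree on $\mathcal U$.*

*Proof.* Let $n\ge1$ bound their ranks. Suppose a member of $\mathcal U$ has more than $n$ isomorphic trees, or more than $n$ isomorphic subtrees hanging from one vertex, where isomorphisms respect loops and constants. Delete one of these copies.

Duplicator wins the $n$-round Ehrenfeucht–Fraïssé game on the old and new forests. She pairs off the copies as Spoiler enters them, and plays the identity elsewhere. So the two forests satisfy the same sentences of rank at most $n$ (see [9]).

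Repeating this, we reach a forest with no such repetitions. By induction on depth, its size is bounded by a computable function of $n$ and $h$. It therefore suffices to test the finitely many members of $\mathcal U$ up to that size. ∎

### 3.2 Establishing the Chain

**Lemma 6.** *From $k$ one can compute sentences $\tau_0,\dots,\tau_T$ of rank at most $k$ such that:*

1. *no two of them agree on $\mathcal U$;*
2. *$Quants_{\mathcal U}(\tau_0)<2k$;*
3. *$Quants_{\mathcal U}(\tau_{j+1})\le Quants_{\mathcal U}(\tau_j)+1$ for $j<T$.*

*Proof.* Let $\mathrm{root}(x)=\neg\exists z\,(z\rhd x)$, and put

$$\kappa=\bigwedge_{b<T}\neg\exists x\exists y\,\big(x\neq y\wedge \mathrm{root}(x)\wedge\mathrm{root}(y)\wedge\nu_b(x)\wedge\nu_b(y)\big),$$

$$\tau_j=\kappa\wedge\bigvee_{S\subseteq\{0,\dots,T-1\},\ |S|=j}\ \bigwedge_{b\in S}\lambda_b .$$

By Lemma 2, these have rank at most $h+2=k$. On $\mathcal U$, the sentence $\kappa$ says that distinct roots have distinct values. Since loops occur only at roots, $\tau_j$ says that $\kappa$ holds and there are at least $j$ loops.

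For item 1, take a forest with one tree of each value $b<T$, and put loops on exactly $i$ roots. It satisfies $\tau_j$ if and only if $j\le i$.

For item 2, let $\mathrm{eq}_1(x,y)$ be true, and let $\mathrm{eq}_{m+1}(x,y)$ be

$$\forall u\,\Big((x\rhd u\vee y\rhd u)\to\exists v\,\big((x\rhd u\to y\rhd v)\wedge(y\rhd u\to x\rhd v)\wedge\mathrm{eq}_m(u,v)\big)\Big).$$

This says that each child of either vertex is matched, in the sense of $\mathrm{eq}_m$, by a child of the other. By induction, $\mathrm{eq}_m$ expresses equality of values for vertices whose subtrees have depth at most $m$, and it has $2(m-1)$ quantifiers. So $\tau_0$ agrees on $\mathcal U$ with

$$\forall x\forall y\,\big((x\ne y\wedge\mathrm{root}(x)\wedge\mathrm{root}(y))\to\neg\,\mathrm{eq}_h(x,y)\big),$$

which has $2h+2<2k$ quantifiers.

For item 3, let $\varphi$ agree with $\tau_j$ on $\mathcal U$, and let $z$ be a new variable. Obtain $\varphi^z$ by replacing each atom $R(t_1,t_2,\dots)$ with $R(t_1,t_2,\dots)\wedge\neg(t_1=z\wedge t_2=z)$. In a graph, $\varphi^z$ says that $\varphi$ holds once the loop at $z$ is erased. Erasing a loop preserves membership in $\mathcal U$ and does not affect $\kappa$. Hence $\exists z\,(E(z,z)\wedge\varphi^z)$ agrees with $\tau_{j+1}$ on $\mathcal U$. ∎

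### 3.3 Establishing the Exact Value

**Theorem 7.** *There is an algorithm that, given a sufficiently large $k$ and an integer $N$ with $2k\le N\le\mathrm{tow}(k-5)$, prints a sentence $\sigma$ with $qr(\sigma)=k$ and $Quants(\sigma)=N$, in time polynomial in the length of $\sigma$. In particular, one may take $N=kf_V(k-1)$.*

*Proof.* Up to equivalence, at most $2^{L(N)}$ sentences have $N$ or fewer quantifiers. By (3) and item 1 of Lemma 6, some $\tau_j$ therefore has $Quants_{\mathcal U}(\tau_j)>N$. Take the least $j$ with $Quants_{\mathcal U}(\tau_j)\ge N$. By items 2 and 3, $Quants_{\mathcal U}(\tau_j)=N$. Using Lemma 5 to test the finitely many coded sentences, we can compute this $j$, together with a sentence

$$\varphi=Q_1x_1\cdots Q_Nx_N\,\theta$$

that agrees with $\tau_j$ on $\mathcal U$.

We must now pass from $\mathcal U$ to all structures without spending a quantifier. Since $N\ge2k$, some $k$ of the variables $x_i$ are bound by quantifiers of the same kind. Call this tuple $\bar z$.

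If they are universal, put $\sigma=\upsilon\wedge\tau_j$. This is equivalent to

$$Q_1x_1\cdots Q_Nx_N\,\big(\theta\wedge\upsilon_0(\bar z)\big).$$

Indeed, on $\mathcal U$ the added conjunct is always true, so both sentences agree with $\varphi$. Outside $\mathcal U$ both are false, since each implies $\upsilon$.

If they are existential, put $\sigma=\neg\upsilon\vee\tau_j$. Dually, this is equivalent to $Q_1x_1\cdots Q_Nx_N\,(\theta\vee\neg\upsilon_0(\bar z))$.

In both cases $qr(\sigma)=k$ and $Quants(\sigma)\le N$. Since $\sigma$ agrees with $\tau_j$ on $\mathcal U$, we also have $Quants(\sigma)\ge N$. To meet the time bound, the algorithm conjoins one copy of $\forall x(x=x)$ for each step it has taken so far. This changes neither the rank nor the property defined.

Finally, $f_V$ is computable and $2\le f_V(k-1)\le2^{k^{O(1)}}$, so $N=kf_V(k-1)$ lies in the permitted range for all large $k$. ∎

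For a single binary relation we have $a(q)=2q^2$ and $kf_V(k-1)\le2^{k^2}$. Since $k^2\le\mathrm{tow}(k-6)$ for $k\ge11$, the value $kf_V(k-1)$ is attained for every $k\ge11$.

## 4 Final Comments and Open Questions

Theorem 3 answers the request in [6] for explicit examples with a non-elementary gap, in the sense of "explicit" defined there. Remark 4 gives an example that involves no diagonalization. Is there a direct proof by multi-structural games that such a natural property needs many quantifiers? Proposition 1 indicates the obstacle, since Duplicator must withstand parallel play.

Theorem 7 finds its sentence by search. It would be interesting to have a closed-form family with a large gap whose number of quantifiers is known exactly. We also do not know whether, for every $k$ and $V$, the values of $Quants$ on sentences of rank $k$ form an interval.
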